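\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Planar Maximum Flow with Vertex Capacities\\via One-Way Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaplan and Nussbaum that maximum
flow in a directed planar graph with arc and vertex capacities reduces,
in linear time, to the planar problem with arc capacities alone. The
resulting running time is $O(n\log n)$, and $O(n)$ when the source and
the sink share a face.

We turn each vertex into a one-way ring and compute a maximum flow. We
then cancel its cycles, reverse the rings, and cancel cycles again. Both
cancellations are of the ordinary kind, and it does not matter which
cycles they choose. The proof uses neither cuts nor residual graphs.
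\end{abstract}

\section{Introduction}

In many flow networks the junctions, and not only the links, can handle
a limited amount of traffic. Such limits are modeled by \emph{vertex
capacities}. The standard way to remove them, due to Ford and
Fulkerson~\cite{FF62}, is to split each vertex into an entrance and an
exit joined by a single arc. Splitting may destroy planarity, and then
the fast algorithms for planar graphs no longer apply. These are the
$O(n\log n)$ time algorithm of Borradaile and Klein~\cite{BK09} and, for
\emph{$st$-planar} graphs, in which the source and the sink share a face,
the algorithm of Hassin~\cite{H81}. The latter runs in $O(n)$ time with
the shortest-path algorithm of Henzinger et al.~\cite{HKRS97}.

Khuller and Naor~\cite{KN94} expressed minimum cuts with vertex
capacities as shortest cycles in an augmented dual graph. Zhang et
al.~\cite{ZLJ06,ZLC08} worked with the corresponding primal graph, in
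which a vertex of capacity $c$ becomes an undirected cycle with edges of
capacity $c/2$. A flow in this graph may overload vertices of the
original graph, and the difficulty is to repair it quickly.

Kaplan and Nussbaum~\cite{KN09,KN11} gave a linear-time repair. They
proved that no vertex is overloaded if the flow is acyclic when
restricted to the original graph. They also showed that one cannot just
cancel the cycles of the restriction in an arbitrary order. Instead, they
modify the capacities and eliminate residual cycles, first of one
orientation and then of the other. To prove that this works, they take an
innermost cycle of the restriction and lift its reversal to a residual
cycle, by an induction along each replaced vertex. The later algorithms
for several sources and sinks, by Wang~\cite{W19} and by Enoch et
al.~\cite{EFMM21}, keep the undirected cycles, and Wang uses this repair
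as a subroutine.

Here we prove the theorem of Kaplan and Nussbaum
\cite[Theorem~7.1]{KN09} with a \emph{directed} ring of capacity $c$ in
place of the undirected cycle. Flow that enters a one-way ring has to
follow it at least as far as the next exit in use. This one fact enforces
the vertex capacity, and it also shows that \emph{every} acyclic flow in
the graph with clockwise rings has a restriction with no counterclockwise
cycle. Reversing the rings takes care of the clockwise cycles. So the
special repair procedure and its analysis give way to ordinary cycle
canceling, which only lowers the flow and knows nothing about rings or
capacities. We also do without the max-flow min-cut theorem and the cut
dualities of \cite{J87,KN94} on which \cite{KN09} relies. The price is a
constant factor: four shortest-path computations rather than two.

The plan of reaching an acyclic restriction, one orientation at a time,
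is that of \cite{KN09}, and directed rings have been used before. Colin
de Verdi\`ere and Schrijver~\cite{CS08} use clockwise rings, with unit
capacities, to find vertex-disjoint paths between two faces, and directed
rings are a standard means of reducing degrees, see \cite{FLS17}. What we
add is the reversal of the rings together with Lemma~\ref{lem:turn},
which makes ordinary cycle canceling sufficient. The only result that the
reduction takes without proof, apart from elementary plane topology, is
the shortest-path algorithm of \cite{HKRS97}. It is needed only for the
running time, as it is in \cite{KN09}.

The paper is organized as follows. Section~\ref{sec:pre} fixes the
notation and recalls how to make a planar flow acyclic.
Section~\ref{sec:ring} defines the ring graphs.
Section~\ref{sec:back} shows that an acyclic restriction obeys the vertex
capacities, and Section~\ref{sec:canc} shows what cycle canceling in a
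ring graph does to the restriction. Section~\ref{sec:alg} gives the
algorithm.

\section{Preliminaries} \label{sec:pre}

Let $G=(V,E)$ be a simple connected directed graph with $n$ vertices,
given with a planar embedding, so that $|E|=O(n)$. Antiparallel arcs are
allowed, and are drawn as separate curves. No arc enters the
\emph{source} $s$ and no arc leaves the \emph{sink} $t$. We choose a face
incident to $t$ as the infinite face.

Each arc, and each vertex other than $s$ and $t$, has a \emph{capacity}
$c(\cdot)\in[0,\infty]$. A \emph{flow} is a real function $f$ on $E$ such
that $0\le f(e)\le c(e)$ for every arc $e$, and such that at every vertex
$v\ne s,t$ the inflow equals the outflow (\emph{conservation}) and is at
most $c(v)$. Its \emph{value} is the inflow of $t$. We assume that every
path from $s$ to $t$ has an arc or a vertex of finite capacity. Otherwise
the value is unbounded, which a graph search detects. No flow passes
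through a vertex $v\neq s,t$ of degree one, so we set its capacity to
$\infty$.

An arc $e$ \emph{carries flow} if $f(e)>0$. A \emph{flow-path} or
\emph{flow-cycle} is a simple directed path or cycle of such arcs, and
$f$ is \emph{acyclic} if it has no flow-cycle. We use these terms also
when $f$ violates vertex capacities. A cycle is \emph{counterclockwise}
if its inside lies to its left, and \emph{clockwise} otherwise. We write
$g\le f$ if $g(e)\le f(e)$ for all arcs $e$.

\subsection{Acyclic flows}

Any flow can be made acyclic by repeatedly lowering it along a
flow-cycle. In a planar graph, the dual distances of Khuller, Naor and
Klein~\cite{KNK93} achieve this in linear time, as observed in
\cite{KN11}. We include the proof. It uses the theorem of Henzinger et
al.~\cite{HKRS97} that single-source distances in a directed planar graph
with nonnegative arc lengths can be computed in linear time.

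\begin{lemma} \label{lem:cancel}
Given a flow $f$ in a directed planar graph, we can find in linear time
an acyclic flow $g\le f$ of the same value.
\end{lemma}
\begin{proof}
Let $\ell(e)$ and $r(e)$ be the faces to the left and to the right of an
arc $e$. In the dual graph, let crossing $e$ from $r(e)$ to $\ell(e)$
cost $f(e)$, and let crossing it in the other direction cost $0$. Compute
the distance $\phi(h)$ from the infinite face to each face $h$, and put
$\delta(e)=\phi(\ell(e))-\phi(r(e))$. The triangle inequality gives
$0\le\delta\le f$. The differences of $\phi$ around a vertex sum to zero,
so $\delta$ satisfies conservation at every vertex, including $t$. Hence
$f-\delta$ is a flow with the same value as $f$.

Let $C$ be a counterclockwise cycle. A shortest dual path from the
infinite face to a face inside $C$ crosses some arc $e$ of $C$ from right
to left, and for this arc $\delta(e)=f(e)$. So $f-\delta$ has no
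counterclockwise flow-cycle. Now repeat the procedure on $f-\delta$ with
left and right exchanged. This removes the clockwise flow-cycles, and
since it only lowers the flow it creates no new flow-cycle.
\end{proof}

\section{The ring graphs} \label{sec:ring}

Let $v$ be a vertex of finite capacity, and let $e_0,\dots,e_{d-1}$ be
its incident arcs in clockwise order, with indices taken modulo $d$. Draw
a small circle around $v$, place a new vertex $v_i$ where the circle
meets $e_i$, and erase everything inside the circle. Direct the circle
clockwise, and give each of its arcs $a_i=(v_i,v_{i+1})$ capacity $c(v)$.
We call this cycle the \emph{ring} of $v$.

Let $G^+$ be the graph obtained by doing this at every vertex of finite
capacity, and let $G^-$ be $G^+$ with all ring arcs reversed. Both are
planar graphs of size $O(n)$ without vertex capacities. Every face of $G$
survives in them, so they are $st$-planar if $G$ is. Reflecting the plane
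exchanges the two constructions, so whatever we prove for $G^+$ holds for
$G^-$ with clockwise and counterclockwise exchanged.

For a flow $f$ in $G^+$ or $G^-$, let $\hat f$ be its \emph{restriction}
to $E$, viewed as a function on the arcs of $G$. It has the same value as
$f$ and obeys the arc capacities. Summing over the vertices of each ring
shows that it satisfies conservation. Only the vertex capacities may
fail.

In $G^+$, conservation at $v_k$ says that $f(a_k)=f(a_{k-1})\pm f(e_k)$,
with a plus sign if $e_k$ enters $v$. Hence, if no arc of a clockwise
interval $e_i,\dots,e_j$ carries flow out of $v$, then
\begin{equation} \label{eq:ring}
    f(a_j)\;\ge\; f(e_i)+\dots+f(e_j).
\end{equation}

The next two lemmas take a flow from $G$ to $G^+$, and from $G^+$ to
$G^-$. Wang~\cite{W19} proves the analogue of the first for undirected
cycles by a similar routing.

\begin{lemma} \label{lem:extend}
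Every flow $f$ in $G$ is the restriction of a flow in $G^+$.
\end{lemma}
\begin{proof}
Consider a vertex $v$ with a ring, and let $F\le c(v)$ be its inflow. If
$F=0$, leave the ring empty. Otherwise, for each incoming arc $e_i$ and
each outgoing arc $e_j$, send $f(e_i)f(e_j)/F$ units along the ring from
$v_i$ to $v_j$. This gives conservation on the ring. The amounts sent add
up to $F$, so no ring arc receives more than $c(v)$.
\end{proof}

\begin{lemma} \label{lem:reverse}
Let $f$ be a flow in $G^+$. Keep $f$ on $E$, and in the ring of each
vertex $v$ assign $c(v)-f(a_i)$ to the reversal of $a_i$. The result is a
flow in $G^-$.
\end{lemma}
\begin{proof}
The new values lie between $0$ and $c(v)$. The net amount that the ring
brings into $v_i$ is now
$(c(v)-f(a_i))-(c(v)-f(a_{i-1}))=f(a_{i-1})-f(a_i)$, as it was before.
\end{proof}

\section{From a ring graph back to the original graph} \label{sec:back}

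The following lemma is the counterpart of \cite[Lemma~5.1]{KN09} for
one-way rings. It rests on the same familiar property of acyclic planar
graphs with one source and one sink (see \cite{TT86}), which we prove
along the way.

\begin{lemma} \label{lem:feasible}
If a flow $f$ in $G^+$ or $G^-$ has an acyclic restriction $\hat f$, then
$\hat f$ obeys the vertex capacities of $G$.
\end{lemma}
\begin{proof}
By symmetry let $f$ be a flow in $G^+$. Consider a vertex $v$ of $G$ with
finite capacity and positive inflow. Among the other vertices of $G$, let
$A$ consist of those with a flow-path to $v$, and $B$ of those with a
flow-path from $v$. As $\hat f$ is acyclic, $A$ and $B$ are disjoint.
Ignoring directions, each of them induces a connected subgraph, because
tracing the flow backward from a vertex of $A$ leads within $A$ to $s$,
and tracing it forward from a vertex of $B$ leads within $B$ to $t$.

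Suppose that four arcs carrying flow appear around $v$ in the order in,
out, in, out. The two incoming arcs and a path within $A$ form a simple
closed curve, and the two outgoing arcs leave $v$ on opposite sides of
it. Then $B$ has vertices on both sides of a curve that it does not meet,
although $B$ is connected. This is impossible.

So some interval $e_i,\dots,e_j$ contains all the arcs that carry flow
into $v$ and none that carries flow out. By \eqref{eq:ring}, the inflow
of $v$ is at most $f(a_j)\le c(v)$.
\end{proof}

\section{Canceling flow-cycles in a ring graph} \label{sec:canc}

An acyclic flow in $G^+$ may visit a ring twice, and then its restriction
has a flow-cycle. See Figure~\ref{fig:rev}. The key point is that such a
cycle must have the orientation of the rings. To see this we follow the
flow by leftmost turns, a rule familiar from planar flow algorithms such
as \cite{BK09}.

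\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,dot/.style={circle,fill,inner sep=1.3pt}]
\foreach \k/\sh in {a/0,b/6.5}{
  \begin{scope}[xshift=\sh cm]
    \node[dot] (S\k) at (0,-0.7) {};
    \node[dot] (W\k) at (-0.7,0) {};
    \node[dot] (N\k) at (0,0.7) {};
    \node[dot] (E\k) at (0.7,0) {};
    \node[dot,label=left:$s$] (s\k) at (0,-1.6) {};
    \node[dot,label=right:$t$] (t\k) at (1.7,0) {};
    \node[dot,label=above left:$x$] (x\k) at (-1.3,1.3) {};
    \draw[->,thick] (s\k) -- (S\k);
    \draw[->,thick] (E\k) -- (t\k);
    \draw[->,thick] (W\k) to[out=180,in=225] (x\k);
    \draw[->,thick] (x\k) to[out=45,in=90] (N\k);
  \end{scope}}
\draw[->,thick]  (Sa) to[bend left=40] (Wa);
\draw[->,dotted] (Wa) to[bend left=40] (Na);
\draw[->,thick]  (Na) to[bend left=40] (Ea);
\draw[->,dotted] (Ea) to[bend left=40] (Sa);
\draw[->,dotted] (Wb) to[bend right=40] (Sb);
\draw[->,thick]  (Nb) to[bend right=40] (Wb);
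\draw[->,dotted] (Eb) to[bend right=40] (Nb);
\draw[->,thick]  (Sb) to[bend right=40] (Eb);
\node at (1.4,-1.3) {$G^+$};
\node at (7.9,-1.3) {$G^-$};
\end{tikzpicture}
\caption{The ring of a vertex $v$ of capacity $1$. Solid arcs carry one
unit and dotted arcs carry none. The flow on the left is acyclic, but its
restriction has the clockwise flow-cycle $v,x,v$ and overloads $v$. After
the reversal of Lemma~\ref{lem:reverse}, shown on the right, the cycle
appears in the ring graph itself and can be canceled there.}
\label{fig:rev}
\end{figure}

\begin{lemma} \label{lem:turn}
If $f$ is an acyclic flow in $G^+$, then $\hat f$ has no counterclockwise
flow-cycle. If $f$ is an acyclic flow in $G^-$, then $\hat f$ has no
clockwise flow-cycle.
\end{lemma}
\begin{proof}
By symmetry we prove only the first claim. Order the vertices of $G^+$ so
that every arc carrying flow points forward. Suppose that $C$ is a
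counterclockwise flow-cycle of $\hat f$. Among the arcs of $G$ that carry
flow and lie on or inside $C$, let $e$ be one whose tail in $G^+$ comes
last. Let $v$ be the head of $e$ in $G$. The sink has no outgoing arc and
is on the infinite face, so it is neither on $C$ nor inside it. Thus
$v\ne t$, and some arc carries flow out of $v$. Let $e'$ be the first
such arc clockwise from $e$ around $v$.

The arc $e'$ also lies on or inside $C$. This is clear if $v$ is inside
$C$. If $v$ is on $C$ then, since $C$ is counterclockwise, the arcs at
$v$ that lie on or inside $C$ form the clockwise interval from the
incoming arc of $C$ to the outgoing arc of $C$. This interval contains
$e$ and ends with an arc that carries flow out of $v$, so it contains
$e'$.

If $v$ has no ring, then $e'$ starts in $G^+$ where $e$ ends. Otherwise
write $e=e_i$ and $e'=e_j$. By \eqref{eq:ring}, each of the ring arcs
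$a_i,\dots,a_{j-1}$, which lead from $e$ to $e'$, carries at least
$f(e)>0$. In both cases the tail of $e'$ comes after the tail of $e$,
contrary to the choice of $e$.
\end{proof}

\section{The algorithm} \label{sec:alg}

The algorithm has four steps.
\begin{enumerate}
\item Build $G^+$ and find a maximum flow $f_1$ in it.
\item Find an acyclic flow $f_2\le f_1$ of the same value
      (Lemma~\ref{lem:cancel}).
\item Reverse the rings, turning $f_2$ into a flow $f_3$ in $G^-$
      (Lemma~\ref{lem:reverse}).
\item Find an acyclic flow $f_4\le f_3$ of the same value
      (Lemma~\ref{lem:cancel}), and return $\hat f_4$.
\end{enumerate}

The maximum in Step~1 is finite, because a path from $s$ to $t$ in $G^+$
either uses a ring arc or is a path of $G$ that avoids all vertices of
finite capacity. In both cases it has an arc of finite capacity.

By Lemma~\ref{lem:turn}, $\hat f_2$ has no counterclockwise flow-cycle
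and $\hat f_4$ has no clockwise flow-cycle. Since
$\hat f_4\le\hat f_3=\hat f_2$, the function $\hat f_4$ has neither. It
is therefore a flow in $G$, by Lemma~\ref{lem:feasible}. Its value is
that of $f_1$, and by Lemma~\ref{lem:extend} no flow in $G$ has a larger
value. Everything except the computation of $f_1$ takes $O(n)$ time. We
have proved the theorem of Kaplan and Nussbaum.

\begin{theorem}
A maximum flow in an $n$-vertex directed planar graph with arc and vertex
capacities can be found in $O(n)$ time plus the time for one maximum flow
computation in a directed planar graph of size $O(n)$ with arc capacities
only. If the given graph is $st$-planar, then so is the latter graph.
\end{theorem}

With the algorithm of \cite{BK09} in Step~1 the total time is
$O(n\log n)$. For an $st$-planar graph, the algorithms of
\cite{H81,HKRS97} bring it down to $O(n)$. Finally, we never halve a
capacity, and Steps 2--4 only add, subtract and compare. So if the finite
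capacities are integers and $f_1$ is chosen integral, the output is
integral without any rounding.

\end{document}
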